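# An elementary derivation of the optimal hard edge scaling for the Laguerre $\beta$ ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the Laguerre $\beta$ ensemble with weight $x^ae^{-\beta x/2}$, where $\beta>0$ and $a\in\mathbb Z_{\ge0}$. Forrester and Trinh proved that in the variable $s/4(N+a/\beta)$ the distribution of the smallest eigenvalue approaches its limit at rate $O(N^{-2})$. Their argument rests on hypergeometric functions based on Jack polynomials. We give a short proof directly from the eigenvalue density, with no special functions. One integration by parts yields a linear system of $a+1$ differential equations in which, after scaling, $N$ occurs only through $(N+a/\beta)^{-2}$. Its power series solution gives the existence of the limit, the rate, and a convergent expansion to all orders. The same calculation covers the spectral density for even $\beta$.

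## 1. Introduction

The accuracy of a random matrix limit law at finite size can depend on small changes in the scaling. A basic example is the smallest eigenvalue of the Laguerre $\beta$ ensemble, which has eigenvalue probability density function (PDF)

$$
P(x)=\frac1{Z_N(a)}\prod_{l=1}^N x_l^ae^{-\beta x_l/2}\prod_{1\le j<k\le N}|x_k-x_j|^\beta,\qquad x_l>0. \tag{1.1}
$$

Write $E_N(s)=E_{N,\beta}(0;(0,s);x^ae^{-\beta x/2})$ for the probability that $(0,s)$ contains no eigenvalue. The hard edge law is

$$
E^{\rm hard}_\beta(s;a):=\lim_{N\to\infty}E_N(s/4N).
$$

For $\beta=2$, Edelman, Guionnet and Péché [EGP16] conjectured that the $1/N$ correction is a multiple of $s\frac d{ds}E_2^{\rm hard}$. This was proved by Perret and Schehr [PS16] and by Bornemann [Bo16], who also showed that a change of scale removes the correction. Forrester and Trinh [FT19, §3.2] then proved, for all $\beta>0$ and $a\in\mathbb Z_{\ge0}$, that

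$$
E_N\Big(\frac s{4N}\Big)=E^{\rm hard}_\beta(s;a)+\frac a{\beta N}\,s\frac d{ds}E^{\rm hard}_\beta(s;a)+O\Big(\frac1{N^2}\Big), \tag{1.2}
$$

$$
E_N\Big(\frac s{4(N+a/\beta)}\Big)=E^{\rm hard}_\beta(s;a)+O\Big(\frac1{N^2}\Big). \tag{1.3}
$$

Their starting point is the evaluation of $E_N$ as a Jack polynomial hypergeometric function of $a$ variables [Fo94], which comes from Kaneko's theory of Selberg correlation integrals [Ka93]. This function is rewritten as an $a$-dimensional contour integral. The integrand and its gamma function normalisation are then expanded for large $N$, and two integral identities identify the $1/N$ term. Winn's treatment of the Jacobi analogue [Wi23] works with Jack series instead of contour integrals, but it too begins from Kaneko's evaluation.

In Section 2 we prove (1.2) and (1.3) from (1.1) alone. The proof consists of one integration by parts and one triangular recurrence. It quotes no earlier result, and needs neither the value of $Z_N(a)$ nor the existence of the limit. It shows that the left side of (1.3) is an entire function of $s$ and $(N+a/\beta)^{-2}$, so there is no $1/N$ term to compute. Section 3, which is not needed for the main theorem, applies the same calculation to the density for even $\beta$ and shows that the rate in (1.3) is optimal for $a\ge1$.

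The ingredients have precedents. Integration by parts in Selberg type integrals is Aomoto's method [Ao87]. It is known that the average of the power $-\beta/2$ of a characteristic polynomial satisfies a second order partial differential equation; see [Ka93] and the review [Ru14, §3]. Proposition 1 below is an equation of this kind. Differential equations of order independent of $N$ for the density at even $\beta$ were studied in [RF21].

Closest in spirit is the work of Forrester, Rahman and Shen [FRS26a]. They read off the expansion variable from differential equations for the density at $\beta=1,2,4$, and they record that hard edge expansions in even powers had been noted earlier. In [FRS26b] they obtain such expansions for the Jacobi ensemble with $\beta$ even. Remark 5.3 there also quotes a recent formula for the $N^{-2}$ term in the Laguerre case, from a work we have not seen. We therefore claim no priority for the form of the expansion. Our contribution is the direct proof, which comes from observing that for integer $a$ the first $a+1$ Taylor coefficients of the solution in Proposition 1 obey a closed system that determines them.

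## 2. The gap probability for general $\beta$

### 2.1. A differential equation at finite $N$

Put $\theta=\beta/2$. For $s>0$ and $|z|<s$ define

$$
G(s,z)=\int_{(s,\infty)^N}W\,dx,\qquad W=P(x)\prod_{l=1}^N\Big(1-\frac z{x_l}\Big)^{-\theta}. \tag{2.1}
$$

Then $G$ is analytic in $z$, and $G(s,0)=E_N(s)$.

**Proposition 1.** *We have*

$$
\theta s\,\partial_sG=(s-z)\,\mathcal LG,\qquad \mathcal L=-z\partial_z^2+(a-\theta z)\partial_z-\theta^2N. \tag{2.2}
$$

*Proof.* Write $\partial_l=\partial/\partial x_l$, $u_l=1/(x_l-z)$ and $S_j=\sum_lu_l^j$. Then

$$
\partial_zW=\theta S_1W,\qquad \partial_z^2W=\theta(S_2+\theta S_1^2)W,
$$

$$
\frac{\partial_lW}W=\frac{a+\theta}{x_l}-\theta u_l-\theta+\sum_{k\ne l}\frac{2\theta}{x_l-x_k}.
$$

Since $x_lu_l=1+zu_l$ and $(x_lu_l-x_ku_k)/(x_l-x_k)=-zu_lu_k$, we get

$$
\begin{aligned}
\frac1W\sum_l\partial_l(x_lu_lW)
&=-zS_2+(a+\theta)S_1-\theta(S_1+zS_2)-\theta(N+zS_1)-\theta z(S_1^2-S_2)\\
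&=-z(S_2+\theta S_1^2)+(a-\theta z)S_1-\theta N.
\end{aligned}
$$

In other words,

$$
\theta\sum_l\partial_l(x_lu_lW)=\mathcal LW. \tag{2.3}
$$

Integrate over $(s,\infty)^N$. The fundamental theorem of calculus applies in each $x_l$, because $W$ decays exponentially and $|x_l-x_k|^{\beta-1}$ is locally integrable. On the face $x_l=s$ we have $x_lu_l=s/(s-z)$, and the integrals of $W$ over the $N$ faces sum to $-\partial_sG$. So the left side of (2.3) integrates to $\frac{\theta s}{s-z}\partial_sG$, and the right side to $\mathcal LG$. $\square$

### 2.2. Hard edge scaling

The shift of $N$ appears when $\mathcal L$ is conjugated by an exponential, as in the passage from Kummer's equation to Whittaker's. Replacing $\partial_z$ by $\partial_z-\theta/2$ gives

$$
e^{\theta z/2}\mathcal Le^{-\theta z/2}=-z\partial_z^2+a\partial_z-\theta^2\Big(M-\frac z4\Big),\qquad M=N+\frac a\beta. \tag{2.4}
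$$

Accordingly, set

$$
\delta=\frac1{4M},\qquad \varepsilon=\delta^2,\qquad H(s,z)=e^{\theta\delta z/2}G(\delta s,\delta z).
$$

Then (2.2) becomes

$$
\theta s\,\partial_sH=(s-z)\Big(-z\partial_z^2+a\partial_z-\frac{\theta^2}4(1-\varepsilon z)\Big)H. \tag{2.5}
$$

This equation involves $N$ only through $\varepsilon$. It remains to see that it determines $H(s,0)=E_N(s/4M)$. For the rest of this section let $a\in\mathbb Z_{\ge0}$, and write $H=\sum_{p\ge0}h_p(s)z^p$.

**Lemma 2.** *The functions $h_0,\dots,h_a$ extend to entire functions of $s$, and $h_0(0)=1$.*

*Proof.* The coefficient of $z^p$ in $\prod_l(1-z/x_l)^{-\theta}$ is a polynomial of degree $p$ in the $1/x_l$. For $p\le a$, its product with $\prod_lx_l^a$ is a polynomial in the $x_l$. The shift $x_l\mapsto x_l+s$ in (2.1) then shows that the coefficient of $z^p$ in $G$ is $e^{-\theta Ns}$ times a polynomial in $s$. Each $h_p$ is a linear combination of the first $p+1$ of these coefficients, evaluated at $\delta s$. Finally, $h_0(0)=E_N(0)=1$. $\square$

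**Theorem 3.** *Let $\beta>0$ and $a\in\mathbb Z_{\ge0}$. There is an entire function $F$ on $\mathbb C^2$, depending only on $a$ and $\beta$, such that for all $N\ge1$ and $s\ge0$,*

$$
E_N\Big(\frac s{4M}\Big)=F\Big(s,\frac1{16M^2}\Big),\qquad M=N+\frac a\beta. \tag{2.6}
$$

*Consequently $E_\beta^{\rm hard}(s;a)$ exists and equals $F(s,0)$, and (1.2) and (1.3) hold uniformly for bounded $s\ge0$.*

*Proof.* Comparing coefficients of $z^p$ in (2.5) gives

$$
\theta sh_p'+T_{p-1}=sT_p,\qquad T_p=(p+1)(a-p)h_{p+1}-\frac{\theta^2}4(h_p-\varepsilon h_{p-1}), \tag{2.7}
$$

where $h_{-1}=T_{-1}=0$. Because of the factor $a-p$, the function $h_{a+1}$ does not occur in $T_a$. The equations with $0\le p\le a$ thus form a closed system for $\mathbf h=(h_0,\dots,h_a)^T$:

$$
\theta s\,\mathbf h'+A\mathbf h=sB\mathbf h,\qquad (A\mathbf h)_p=T_{p-1},\quad (B\mathbf h)_p=T_p.
$$

The matrices $A$ and $B$ are affine in $\varepsilon$ and otherwise independent of $N$. Moreover $A$ is lower triangular. Its diagonal entries are $p(a+1-p)$, which is zero for $p=0$ and positive for $1\le p\le a$.

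By Lemma 2 we may substitute $\mathbf h=\sum_{k\ge0}\mathbf v_ks^k$, to obtain

$$
(\mathbf v_0)_0=1,\qquad A\mathbf v_0=0,\qquad (\theta k+A)\mathbf v_k=B\mathbf v_{k-1}\quad(k\ge1). \tag{2.8}
$$

For every $\varepsilon\in\mathbb C$, forward substitution solves (2.8) uniquely. The only divisions are by the positive numbers $\theta k+p(a+1-p)$ with $(k,p)\ne(0,0)$. Hence each $\mathbf v_k$ is a polynomial in $\varepsilon$, with coefficients depending only on $a$ and $\beta$.

On a bounded set of $\varepsilon$, choose $C$ with $\|A\|,\|B\|\le C$. Once $\theta k>C$, (2.8) gives

$$
\|\mathbf v_k\|\le\frac C{\theta k-C}\,\|\mathbf v_{k-1}\|.
$$

Therefore $F(s,\varepsilon):=\sum_k(\mathbf v_k(\varepsilon))_0\,s^k$ converges locally uniformly on $\mathbb C^2$. It is entire and satisfies (2.6).

Replacing $s$ by $sM/N$ in (2.6) gives

$$
E_N\Big(\frac s{4N}\Big)=F\Big(s+\frac{as}{\beta N},\frac1{16M^2}\Big). \tag{2.9}
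$$

Letting $N\to\infty$ shows that $E_\beta^{\rm hard}(s;a)=F(s,0)$. Taylor's theorem at $(s,0)$ now turns (2.9) into (1.2), and (2.6) into (1.3). $\square$

This completes the proof of the theorem of Forrester and Trinh.

**Remark 4.** Writing $F(s,\varepsilon)=\sum_{j\ge0}F_j(s)\varepsilon^j$ extends (1.3) to an expansion in even powers of $1/M$. The expansion converges for every $N$, and it may be differentiated in $s$ to give the PDF of the smallest eigenvalue. The Taylor coefficients of every $F_j$ are supplied by (2.8).

### 2.3. The case $a=1$

As a check, take $a=1$, eliminate $h_1$ from (2.7), and put $h_0=e^{-\beta s/8}f$. The result is

$$
sf''+\frac2\beta f'=\frac14(1+\varepsilon s)f,\qquad f(0)=1.
$$

With $f=f_0+\varepsilon f_1+\cdots$, substitution verifies that

$$
f_0={}_0F_1\Big(\frac2\beta;\frac s4\Big),\qquad
f_1=\frac s3\Big[sf_0'+\Big(1-\frac1\beta\Big)\Big(\frac8\beta f_0'-f_0\Big)\Big].
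$$

Since $\frac8\beta f_0'={}_0F_1(\frac2\beta+1;\frac s4)$ and $\varepsilon=1/16M^2$, this is the correction term found in [FT19, §3.3].

## 3. The spectral density for $\beta$ even, and optimality

### 3.1. A second exponent

The spectral density and the PDF of the smallest eigenvalue can both be expressed through

$$
I_n(s;m,b)=\int_{(0,\infty)^n}\prod_{l=1}^ny_l^b(y_l+s)^me^{-\theta y_l}\prod_{j<k}|y_k-y_j|^\beta\,dy,
$$

where $m\in\mathbb Z_{\ge1}$ and $b>-1$. This is a polynomial in $s$.

**Proposition 5.** *Let $M=n+(m+b)/\beta$ and $\delta=1/4M$. There is an entire function $\Phi_{m,b}$ on $\mathbb C^2$, independent of $n$, such that for all $s\in\mathbb C$,*

$$
e^{-\beta s/8+m\delta s/2}\,\frac{I_n(\delta s;m,b)}{I_n(0;m,b)}=\Phi_{m,b}(s,\delta^2). \tag{3.1}
$$

*Moreover $\Phi_{m,b}(s,\varepsilon)=1-\frac{\beta b}{8(m+b)}s+O(s^2)$ as $s\to0$.*

*Proof.* Replace $(a,N)$ by $(m,n)$ in $W$ and $\mathcal L$, and insert $V=\prod_l(x_l-s)^b$ in the integral (2.1). Normalise so that $G(s,0)=e^{-\theta ns}I_n(s;m,b)/I_n(0;m,b)$. The shift $x_l\mapsto x_l+s$ shows that $\partial_sG=\int V\sum_l\partial_lW\,dx$.

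The function

$$
\phi_l=x_lu_l-\frac s{s-z}=-\frac{z(x_l-s)u_l}{s-z}
$$

contains the factor $x_l-s$. As $b>-1$, the integral of $\sum_l\partial_l(\phi_lVW)$ therefore vanishes. By (2.3), this says

$$
\theta s\,\partial_sG+bz\,\partial_zG=(s-z)\mathcal LG.
$$

It follows from (2.4) that $H=e^{\delta(\theta z-bs)/2}G(\delta s,\delta z)$ satisfies (2.5), with $a$ replaced by $m$ and with $bz\,\partial_zH$ added to the left side.

Lemma 2 holds as before, since the shift makes $V$ independent of $s$. In the proof of Theorem 3, the only change is that the diagonal entries of $A$ become $p(m+b+1-p)$. These are still positive for $1\le p\le m$. This proves (3.1) for $s>0$, and hence for all $s$ by analyticity.

Finally, (2.8) gives $(m+b)(\mathbf v_0)_1=\theta^2/4$ and $\theta(\mathbf v_1)_0=m(\mathbf v_0)_1-\theta^2/4$, which yields the stated coefficient of $s$. $\square$

In both applications $n=N-1$ and $m+b=a+\beta$, so that again $M=N+a/\beta$. We will also need the Laguerre case of Selberg's integral [Fo10, Prop. 4.7.3],

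$$
Z_N(a)=\theta^{-N(a+1)-\theta N(N-1)}\prod_{j=0}^{N-1}\frac{\Gamma(1+(j+1)\theta)\,\Gamma(1+a+j\theta)}{\Gamma(1+\theta)}.
$$

The products telescope to give

$$
c_N:=\delta^{a+1}\frac{NZ_{N-1}(a+\beta)}{Z_N(a)}
=c_\infty\frac{\Gamma(\theta M+1+a/2)}{(\theta M)^{a+1}\,\Gamma(\theta M-a/2)}, \tag{3.2}
$$

where

$$
c_\infty=\frac{\theta^{2a+1}\,\Gamma(1+\theta)}{4^{a+1}\,\Gamma(1+a)\,\Gamma(1+a+\theta)}.
$$

Stirling's formula gives

$$
\frac{\Gamma(x+\mu)}{\Gamma(x+\nu)}=x^{\mu-\nu}\Big(1+\frac{(\mu-\nu)(\mu+\nu-1)}{2x}+O(x^{-2})\Big).
$$

In (3.2) we have $\mu+\nu=1$, so $c_N=c_\infty+O(N^{-2})$.

### 3.2. The density

Let $\rho_N$ denote the spectral density of (1.1). The following recovers the result of [FT19, §5].

**Proposition 6.** *For $\beta$ even and $a>-1$,*

$$
\frac1{4M}\rho_N\Big(\frac s{4M}\Big)=c_\infty s^ae^{-\beta s/8}\,\Phi_{\beta,a}(-s,0)+O\Big(\frac1{N^2}\Big),
$$

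*uniformly on compact subsets of $(0,\infty)$.*

*Proof.* For even $\beta$ the absolute values in (1.1) can be dropped, so

$$
\rho_N(s)=\frac N{Z_N(a)}s^ae^{-\theta s}I_{N-1}(-s;\beta,a).
$$

Also $I_{N-1}(0;\beta,a)=Z_{N-1}(a+\beta)$. Hence (3.1) gives the exact formula

$$
\delta\rho_N(\delta s)=c_Ns^ae^{-\beta s/8}\,\Phi_{\beta,a}(-s,\delta^2),
$$

and the claim follows. $\square$

### 3.3. Optimality of the rate

For $a=0$ there is no correction, since $E_N(s/4N)=e^{-\beta s/8}$. For all other integer $a$, no further adjustment of the scale improves on (1.3).

**Proposition 7.** *Let $\beta>0$ and $a\in\mathbb Z_{\ge1}$. There is no sequence $\eta_N\to0$ such that*

$$
E_N\Big(\frac{(1+\eta_N)s}{4M}\Big)-E_\beta^{\rm hard}(s;a)=o(N^{-2})\quad\text{for every }s>0. \tag{3.3}
$$

*Proof.* From (1.1),

$$
-E_N'(s)=\frac N{Z_N(a)}s^ae^{-\theta Ns}I_{N-1}(s;a,\beta).
$$

So for $\varepsilon=\delta^2$, Proposition 5 gives

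$$
-\partial_sF(s,\varepsilon)=c_Ns^a\,\Phi_{a,\beta}(s,\varepsilon)=c_Ns^a\big(1-\gamma s+O(s^2)\big),\qquad \gamma=\frac{\beta^2}{8(a+\beta)}.
$$

By (3.2),

$$
\frac{c_N}{c_\infty}=\prod_{j=0}^a\Big(1+\frac{2j-a}{\beta M}\Big)=1-\lambda\varepsilon+O(\varepsilon^2),\qquad \lambda=\frac{8a(a+1)(a+2)}{3\beta^2}>0.
$$

In the notation of Remark 4, it follows that

$$
F_1'=\lambda c_\infty s^a(1-\gamma s+\cdots),\qquad
(sF_0')'=-c_\infty s^a\big((a+1)-(a+2)\gamma s+\cdots\big).
$$

As $\gamma\ne0$, the function $F_1$ is not a constant multiple of $sF_0'$.

On the other hand, the left side of (3.3) equals $\eta_N(sF_0'+o(1))+\varepsilon(F_1+o(1))$. If (3.3) held, a choice of $s$ with $F_0'(s)\ne0$ would show that $\eta_N/\varepsilon$ converges. Then $F_1$ would be a constant multiple of $sF_0'$, a contradiction. $\square$

## 4. Concluding remarks

The shift $N\mapsto N+a/\beta$ originates in the conjugation (2.4). The evenness in $M$ reflects the invariance of the conjugated equation under $(s,z,M)\mapsto(-s,-z,-M)$. In the hypergeometric description of $E_N$, this symmetry corresponds to the multivariable Kummer transformation (see [Fo10, Ch. 13]). Reaching it that way requires the Jack polynomial theory, whereas in (2.5) it can be read off.

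Proposition 1 and equation (2.5) hold for every real $a>-1$. Integrality of $a$ was used only in Lemma 2 and in closing the system (2.7). This suggests that (1.3) holds for all $\beta>0$ and $a>-1$. A proof along these lines would need a stability estimate for (2.5) in place of the finite recurrence (2.8), and we have not given one here.
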